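\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\def\M{{\bf M}}

\begin{document}

\title[A distance barrier and Type I ancient solutions]
{A distance barrier and backward limits of Type I ancient solutions of the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cao and Zhang that a non-flat Type I $\kappa$-solution of the Ricci flow, in any dimension, has a non-flat gradient shrinking Ricci soliton as a backward limit. The maximum principle is applied twice, with one barrier made from the distance function. The first application keeps the curvature from escaping to infinity under rescaling, and the second does the same for the mass of the conjugate heat kernel. The proof uses no Gaussian bounds, reduced distance, differential Harnack inequality, logarithmic Sobolev inequality or pseudolocality.
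\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a complete solution $(\M^n,g(t))$ of the Ricci flow
\[
\partial_t g=-2Ric
\]
on a connected manifold, defined for all $t\le 0$. Such ancient solutions appear as limits of dilations at singularities, and by the work of G. Perelman \cite{P} those arising from closed manifolds are non-collapsed in the following sense.

\begin{definition}
Let $\kappa>0$. A complete ancient solution whose curvature does not vanish identically is a $\kappa$-solution if $|B(x,\rho,t)|_t\ge\kappa\rho^n$ whenever $\rho>0$ and $|Rm|\le\rho^{-2}$ on
\[
\{(y,s)\ |\ d(x,y,s)<\rho,\ \ t-\rho^2<s<t\}.
\]
\end{definition}

Perelman proved that a $\kappa$-solution with bounded nonnegative curvature operator has a rescaled backward limit which is a non-flat gradient shrinking soliton \cite[11.2]{P}. X. Cao and Q. S. Zhang \cite[Theorem 4.1]{CZ} reached the same conclusion with the sign condition replaced by a decay condition.

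\begin{definition}
An ancient solution is of Type I if $|Rm(x,t)|\le D_0/(T_0-t)$ for some positive constants $D_0$, $T_0$ and all $x\in\M$, $t\le0$.
\end{definition}

In particular the curvature is bounded, and with $D=\max(D_0,1)$ we have the scale invariant estimate
\begin{equation}\label{typeI}
|Rm|\le D/\tau,\qquad \tau=-t>0.
\end{equation}

The purpose of this paper is to give a simpler proof of the theorem of Cao and Zhang, which is stated below as Theorem \ref{main}. We treat compact and non-compact manifolds together, make no assumption on the sign of the curvature, and allow any base point and any sequence of scales.

Two methods of proof are in use. A. Naber \cite[Theorem 2.1]{N} obtains the limit soliton from the reduced volume. This requires the variational theory of the $\mathcal L$-length, two-sided quadratic bounds for the reduced distance, and the analysis of a Lipschitz limit of distributional inequalities. Non-flatness then comes from the equality case of the monotonicity. Cao and Zhang use instead the $W$-entropy of the fundamental solution of the conjugate heat equation; see also \cite{X,ChZ}. They bound this solution from below by Perelman's differential Harnack inequality, use Gaussian bounds to make sense of the entropy, and exclude a flat limit by the sharp Euclidean logarithmic Sobolev inequality. For the parallel problem at a Type I singular time, J. Enders, R. M\"uller and P. Topping \cite{EMT} prove non-flatness by pseudolocality, and C. Mantegazza and R. M\"uller \cite{MM} prove it by Gaussian bounds and entropy.

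We keep from \cite{CZ} the use of the fundamental solution and of Perelman's entropy formula to produce the soliton equation. The global estimates and the rigidity argument are replaced by a single inequality. If $r$ is the distance to the base point divided by $\sqrt\tau$, and made constant near the base point, then
\[
\tau(\partial_t-\Delta)r\ge \frac r2-A
\]
for a constant $A$. Since the right side grows with $r$, it outweighs the reaction term in the evolution of the curvature at large distances. This makes non-flatness a direct consequence of the maximum principle. The same inequality says that $\sqrt\tau(r-2A)$ is a supersolution of the heat equation, and this bounds the first moment of the fundamental solution. A first moment is all the decay that the entropy argument needs.

Several of the ingredients have a history. The inequality for $r$ is a rescaled form of \cite[Lemma 8.3]{P}. Perelman used that lemma in \cite[Section 10]{P} to control the mass of a conjugate heat kernel outside a ball, and it underlies the local maximum principles of B.-L. Chen \cite{C} and of M.-C. Lee and L.-F. Tam \cite{LT}. Our curvature estimate is analogous to the non-degeneracy theorem of Y. Giga and R. Kohn \cite{GK} for the semilinear heat equation.

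The paper has the following plan. Section 2 constructs the barrier and proves the lower bound for the curvature. Section 3 contains the estimates for the fundamental solution. In Section 4 we pass to the limit. The standard facts that we quote are listed as (A1)--(A6) in Section 5.

Our notation is as follows. We fix a point $x_0\in\M$ and always write $\tau=-t$. The distance, balls, volumes and volume element of $g(t)$ are $d(x,y,t)$, $B(x,\rho,t)$, $|\cdot|_t$ and $d\mu_t$, and $d=d(x_0,\cdot,t)$. The heat operator and its conjugate are
\[
\Box=\partial_t-\Delta,\qquad \Box^*=-\partial_t-\Delta+R .
\]
The letters $C$ and $C_j$ stand for positive constants which depend only on $n$, $D$, $\kappa$ and the index $j$, and which may vary between occurrences.

We mention that R. Bamler's theory \cite{B} produces possibly singular backward limits in much greater generality. R. Buzano and G. Di Matteo \cite{BD} have recently used it to bound the scalar curvature from below under a local Type I condition. We do not rely on these results.

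\section{A curvature lower bound with no non-collapsing assumption}

In this section we show that curvature of size $1/\tau$ is always present within a distance of order $\sqrt\tau$ from $x_0$. This will be the reason that backward limits are not flat.

\begin{theorem}\label{curv}
Let $(\M,g(t))$, $t\le0$, be a complete solution of the Ricci flow which satisfies \eqref{typeI} and whose curvature does not vanish identically. Then there are $\delta,L>0$ and $t_1<0$ such that, for each $t\le t_1$, some point $y$ satisfies
\[
d(x_0,y,t)\le L\sqrt\tau,\qquad |Rm|(y,t)\ge\delta/\tau .
\]
\end{theorem}

We first construct the barrier. A continuous function satisfies a set of differential inequalities \emph{in the barrier sense} if each point of space-time has a neighborhood on which the function lies below a smooth function, which agrees with it at that point and satisfies the inequalities there. In both of our applications of the maximum principle, the extremum persists when $r$ is replaced by such a smooth function. We may therefore compute as if $r$ were smooth.

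\begin{lemma}\label{barrier}
Under the assumption \eqref{typeI}, there are a constant $A=A(n,D)\ge1$ and a continuous function $r$ on $\M\times(-\infty,0)$ such that
\[
\frac d{\sqrt\tau}\le r\le\frac d{\sqrt\tau}+3
\]
and, in the barrier sense,
\begin{equation}\label{boxr}
\tau|\nabla r|^2\le1,\qquad \tau\,\Box r\ge\frac r2-A .
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth function $\eta$ on $[0,\infty)$ with $0\le\eta'\le1$, $\eta=3$ on $[0,2]$, and $\eta(\sigma)=\sigma$ for $\sigma\ge4$. Then $\sigma\le\eta(\sigma)\le\sigma+3$. Put $\sigma=d/\sqrt\tau$ and $r=\eta(\sigma)$.

Where $\sigma<2$, the function $r$ equals $3$. Where $\sigma\ge2$, we apply (A1) with $\rho=\sqrt\tau$ and $K=D/\tau$. With $A_0=(n-1)(\frac23D+1)$, it gives $\tau|\nabla\sigma|^2\le1$ and
\[
\tau\,\Box\sigma=\frac\sigma2+\sqrt\tau\,\Box d\ge\frac\sigma2-A_0 .
\]
Hence $\tau|\nabla r|^2\le 1$ and $\tau\,\Box r\ge\eta'(\sigma)(\sigma/2-A_0)-|\eta''(\sigma)|$. The last expression equals $r/2-A_0$ for $\sigma\ge4$. For $\sigma\le4$ it is at least $-A_0-\sup|\eta''|$, while $r\le4$. So $A=A_0+\sup|\eta''|+2$ works in all cases.
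\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
The evolution inequality $\Box|Rm|^2\le-2|\nabla Rm|^2+2c|Rm|^3$, where $c=c(n)>0$, and Kato's inequality show that
\begin{equation}\label{logRm}
\Box\ln|Rm|\le c|Rm|+\big|\nabla\ln|Rm|\big|^2
\end{equation}
wherever $Rm\ne0$. Let $\alpha=1/(4A)$, so that $\alpha^2+\alpha A\le1/2$, and define
\[
Q=\tau|Rm|\,e^{-\alpha r}\le De^{-\alpha r}.
\]
Choose $(x_1,t_1)$ with $t_1<0$ and $Q(x_1,t_1)>0$, and then choose
\[
0<\delta<\min\Big\{Q(x_1,t_1),\ \frac{e^{-2cD}}{2c}\Big\}.
\]
It suffices to find, at each time $t\le t_1$, a point where $Q\ge\delta$. Indeed, at such a point $\tau|Rm|\ge\delta$ and $d/\sqrt\tau\le r\le L:=\alpha^{-1}\ln(D/\delta)$.

Suppose instead that $Q(\cdot,t')<\delta$ everywhere for some $t'<t_1$. The subset $\{Q\ge\delta\}$ of $\M\times[t',t_1]$ is nonempty, and it is compact because $r\le L$ on it. Let $(y,t)$ be a point of this set with the least $t$. Then $t>t'$, and $Q(y,t)=\delta$ is the maximum of $Q$ on $\M\times[t',t]$. At this point we have $\nabla\ln|Rm|=\alpha\nabla r$ and $\Box\ln Q\ge0$. By \eqref{boxr} and \eqref{logRm},
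\[
0\le\tau\,\Box\ln Q\le-1+c\tau|Rm|+\alpha^2-\alpha\Big(\frac r2-A\Big)\le c\tau|Rm|-\frac{1+\alpha r}2 .
\]
This forces both $\tau|Rm|\ge1/(2c)$ and $\alpha r\le2c\tau|Rm|\le2cD$. Therefore $\delta=Q(y,t)\ge e^{-2cD}/(2c)$, contrary to the choice of $\delta$.
\end{proof}

\section{Integral bounds for the fundamental solution}

From now on $(\M,g(t))$ is a Type I $\kappa$-solution. Let $u>0$ be the fundamental solution of $\Box^*u=0$ based at $(x_0,0)$; see (A2). It has integral $1$ at each time $t<0$. Define $f$ and $S$ by
\[
u=(4\pi\tau)^{-n/2}e^{-f},\qquad S=Ric+\nabla^2f-\frac g{2\tau}.
\]
The next theorem collects what we need to know about $u$.

\begin{theorem}\label{kernel}
For all $t<0$ and $j\ge0$,
\begin{gather}
\int_\M ru\,d\mu_t\le2A,\label{moment}\\
|\nabla^ju|\le C_j\tau^{-(n+j)/2}.\label{deriv}
\end{gather}
Moreover,
\begin{equation}\label{defect}
\int_{-\infty}^0\int_\M\tau|S|^2u\,d\mu_t\,dt\le C .
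\end{equation}
\end{theorem}

\begin{proof}
{\bf Step 1.} We begin with the first moment. Let $\Psi=\sqrt\tau(r-2A)$. By \eqref{boxr},
\[
\Box\Psi=\sqrt\tau\,\Box r-\frac{r-2A}{2\sqrt\tau}\ge0 .
\]
Since $|\Psi-d|\le(2A+3)\sqrt\tau$, the function $\Psi$ extends continuously to $t=0$, with $\Psi(x_0,0)=0$. It also tends to $+\infty$ at spatial infinity, uniformly on bounded time intervals.

Fix $s<0$ and a continuous, compactly supported $\phi$ with $0\le\phi\le r(\cdot,s)$. Let $h$ be the bounded solution of $\Box h=0$ on $\M\times[s,0]$ with $h(\cdot,s)=\sqrt{|s|}(\phi-2A)$. For $\epsilon>0$ and $s<t'<0$, the strict supersolution $\Psi-h+\epsilon(t-s)$ attains its minimum over $\M\times[s,t']$. It can only do so at $t=s$, where it is nonnegative. Hence $h\le\Psi$ on $\M\times[s,0]$, and (A2) gives
\[
\sqrt{|s|}\Big(\int_\M\phi u\,d\mu_s-2A\Big)=h(x_0,0)\le0 .
\]
Letting $\phi$ increase to $r(\cdot,s)$ proves \eqref{moment}.

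\medskip
\noindent{\bf Step 2.} Next we record the local estimates. By \eqref{typeI} and non-collapsing,
\begin{equation}\label{vol}
|B(x,\rho,t)|_t\ge\kappa\rho^n\qquad\text{for }\rho\le\sqrt{\tau/D}.
\end{equation}
We claim that there is $\theta=\theta(n,D,\kappa)\in(0,D^{-1/2}]$ such that
\begin{equation}\label{local}
\tau^{j/2}|\nabla^ju|(y,t)\le C_j\,u(x,2t)\qquad\text{whenever }d(x,y,t)\le\theta\sqrt\tau .
\end{equation}
The claim, \eqref{typeI} and \eqref{vol} are invariant under parabolic scaling, so we may take $t=-1$. By (A3), all derivatives of the curvature are bounded for $\tau\in[1/4,3]$, and the injectivity radius of $g(-1)$ is bounded below. Use $g(-1)$-normal coordinates about $x$ on a ball of a small fixed radius $4\theta$. In these coordinates the equation $\partial_\tau u=\Delta u-Ru$ is uniformly parabolic for $\tau\in[1/4,3]$, with uniform bounds on all derivatives of its coefficients. So \eqref{local} is the Euclidean interior estimate (A4).

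Since $|R|\le C/\tau$, we have $d\mu_t\le C\,d\mu_{2t}$, and therefore
\begin{equation}\label{mass}
\int_\M u(x,2t)\,d\mu_t(x)\le C .
\end{equation}
Averaging \eqref{local} over $x\in B(y,\theta\sqrt\tau,t)$, and using \eqref{vol} and \eqref{mass}, we obtain \eqref{deriv}.

\medskip
\noindent{\bf Step 3.} We now show that Perelman's entropy density
\begin{align*}
v&=\big[\tau(2\Delta f-|\nabla f|^2+R)+f-n\big]u\\
&=\tau\Big(-2\Delta u+\frac{|\nabla u|^2}u+Ru\Big)+(f-n)u
\end{align*}
satisfies
\begin{equation}\label{L1}
\int_\M|v|\,d\mu_t\le C\qquad\text{for all }t<0 .
\end{equation}

The gradient term is handled by the classical argument of Glaeser \cite{Gl}. Fix $(x,t)$. By \eqref{local}, both $u$ and $\tau|\nabla^2u|$ are at most $m=Cu(x,2t)$ on the closed ball of radius $\theta\sqrt\tau$ about $x$. Follow the geodesic from $x$ in the direction of $-\nabla u$ for the length $\ell=\theta\sqrt{\tau u(x,t)/m}\le\theta\sqrt\tau$. Since $u$ is positive at the endpoint, Taylor's formula gives, at $(x,t)$,
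\[
\ell|\nabla u|\le u+\frac{m\ell^2}{2\tau}=\Big(1+\frac{\theta^2}2\Big)u .
\]
Thus $\tau|\nabla u|^2/u\le Cm$. With \eqref{local} and \eqref{typeI} this yields
\[
|v|(x,t)\le Cu(x,2t)+(|f|u)(x,t).
\]
By \eqref{mass}, it remains to bound $\int|f|u\,d\mu_t$. Now $f\ge-C$ by \eqref{deriv}, so it is enough to bound $fu$ from above by a function with bounded integral. Let $\lambda=n\sqrt D$. The inequality $ze^{-z}\le1$, with $z=f-\lambda r$, gives
\[
fu\le\lambda ru+(4\pi\tau)^{-n/2}e^{-\lambda r}.
\]
The integral of the first term is at most $2\lambda A$, by \eqref{moment}. Since $Ric\ge-(n-1)D/\tau$ and $r\ge d/\sqrt\tau$, volume comparison bounds the integral of the second term by
\[
C\int_0^\infty e^{-\lambda\sigma}\sinh^{n-1}(\sqrt D\,\sigma)\,d\sigma\le C .
\]
This proves \eqref{L1}.

\medskip
\noindent{\bf Step 4.} Finally we integrate Perelman's pointwise identity \cite[Proposition 9.1]{P},
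\[
\Box^*v=-2\tau|S|^2u ,
\]
which is a local computation valid for every positive solution of $\Box^*u=0$. Fix $a<b<0$, and let $\chi_i$ be the cut-off functions of (A5) for the interval $[a,b]$. Multiplying by $\chi_i$ and integrating by parts, we find
\[
\int_a^b\!\int_\M2\tau|S|^2u\,\chi_i\,d\mu_t\,dt
=\int_\M v\chi_i\,d\mu_t\,\bigg|_{t=a}^{t=b}+\int_a^b\!\int_\M v\,\Delta\chi_i\,d\mu_t\,dt .
\]
By \eqref{L1}, the first term on the right is at most a constant $C$ independent of $a$, $b$ and $i$, and the second tends to $0$ as $i\to\infty$. We apply Fatou's lemma, and then let $a\to-\infty$ and $b\to0$, to obtain \eqref{defect}.
\end{proof}

\section{Backward limits of Type I $\kappa$-solutions}

The two preceding sections combine to give the main theorem.

\begin{theorem}\label{main}
Let $(\M,g(t))$, $t\in(-\infty,0]$, be a non-flat Type I $\kappa$-solution. Let $x_0\in\M$ and $\tau_k\to\infty$ be arbitrary, and set
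\[
g_k(t)=\tau_k^{-1}g(\tau_kt),\qquad t<0 .
\]
Then a subsequence of $(\M,g_k(t),x_0)$ converges in the pointed $C^\infty_{loc}$ topology to a complete Ricci flow $(\M_\infty,g_\infty(t),x_\infty)$, $t<0$, which is a non-flat gradient shrinking Ricci soliton. More precisely, no $g_\infty(t)$ is flat, and there is a smooth function $f_\infty$ with
\begin{equation}\label{soliton}
Ric_{g_\infty}+\nabla^2f_\infty=\frac{g_\infty}{2\tau}.
\end{equation}
\end{theorem}

With $q_k=x_0$, $t_k=-\tau_k$ and $s=t+1$, the rescaled metrics become $|t_k|^{-1}g(t_k+s|t_k|)$, which is the form in which the theorem is stated in \cite{CZ}.

\begin{proof}
The flows $g_k$ satisfy \eqref{typeI} and \eqref{vol}. By (A3) and (A6), a subsequence converges to a complete flow $(\M_\infty,g_\infty(t),x_\infty)$.

Fix $t<0$. For large $k$, Theorem \ref{curv} gives a point within $g_k(t)$-distance $L\sqrt\tau$ of $x_0$ at which $|Rm_{g_k(t)}|\ge\delta/\tau$. Hence $g_\infty(t)$ is not flat.

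The functions $u_k(x,t)=\tau_k^{n/2}u(x,\tau_kt)$ solve the conjugate heat equation of $g_k$ and satisfy \eqref{deriv} with respect to $g_k$. The equation then bounds their time derivatives as well. So a further subsequence converges in $C^\infty_{loc}$ to a solution $u_\infty\ge0$ of the conjugate heat equation of $g_\infty$. By \eqref{moment}, at every time $t<0$ at least half of the unit mass of $u_k$ lies in the $g_k(t)$-ball of radius $4A\sqrt\tau$ about $x_0$. Thus $u_\infty$ does not vanish identically on any time slice, and the strong maximum principle shows that $u_\infty>0$ everywhere.

Consequently the functions $f_k=-\ln u_k-\frac n2\ln(4\pi\tau)$ converge in $C^\infty_{loc}$ to a smooth function $f_\infty$. Let $S_k=Ric_{g_k}+\nabla^2f_k-g_k/(2\tau)$. For any $a<b<0$, scaling and \eqref{defect} give
\[
\int_a^b\!\int_\M\tau|S_k|^2u_k\,d\mu_{g_k(t)}\,dt
=\int_{\tau_ka}^{\tau_kb}\!\int_\M\tau|S|^2u\,d\mu_t\,dt\longrightarrow0 .
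\]
The integrands on the left are nonnegative and converge locally uniformly, so their limit vanishes. As $u_\infty>0$, this is \eqref{soliton}.
\end{proof}

\section{Appendix}

Here are the standard facts used above, in the form in which we used them. In (A1), (A2) and (A5), $(\M,g(t))$, $t\le0$, is a complete Ricci flow with bounded curvature.

\medskip
\noindent{\bf (A1)} \emph{The distance function} \cite[Lemma 8.3(a)]{P}. Let $t<0$, and suppose that $Ric\le(n-1)K$ on $B(x_0,\rho,t)$ at time $t$. Then at each point $(x,t)$ with $d>\rho$ we have, in the barrier sense,
\[
|\nabla d|\le1,\qquad \Box d\ge-(n-1)\Big(\frac23K\rho+\frac1\rho\Big).
\]
We recall the smooth function which realizes this. Let $\gamma$ be a unit speed minimizing $g(t)$-geodesic from $x_0$ to $x$, and let $\zeta(\sigma)=\min(\sigma/\rho,1)$. For small $w\in T_x\M$, extended along $\gamma$ by parallel transport, let $\tilde d(\exp_xw,t')$ be the $g(t')$-length of the curve $\exp_{\gamma(\sigma)}(\zeta(\sigma)w)$. Here the exponential map and the transport are those of $g(t)$. Then $\tilde d\ge d$, with equality at $(x,t)$. At that point the variation formulas for length give $|\nabla\tilde d|=1$ and
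\[
\Box\tilde d=-\int_0^\rho\Big[(1-\zeta^2)Ric(\gamma',\gamma')+\frac{n-1}{\rho^2}\Big]d\sigma ,
\]
from which the inequality follows.

\medskip
\noindent{\bf (A2)} \emph{The fundamental solution} \cite{Gu,CTY}, \cite[Chapters 24 and 26]{RF3}. Given $s<0$, each bounded continuous function on $\M$ is the value at time $s$ of a unique bounded solution $h$ of $\Box h=0$ on $\M\times[s,0]$. There is a smooth positive solution $u$ of $\Box^*u=0$ on $\M\times(-\infty,0)$ such that $h(x_0,0)=\int_\M hu\,d\mu_s$ for all such $s$ and $h$. Taking $h=1$ gives $\int_\M u\,d\mu_s=1$.

\medskip
\noindent{\bf (A3)} \emph{Bounded geometry} \cite{S,CGT,H}. If a complete Ricci flow has $|Rm|\le K$ on $[a-1,b]$, then $|\nabla^jRm|\le C(n,j,K)$ on $[a,b]$. If a complete metric has $|Rm|\le K$ and $|B(x,\rho)|\ge\kappa\rho^n$, then its injectivity radius at $x$ is bounded below in terms of $n$, $K$, $\rho$ and $\kappa$. Together these bounds control all derivatives of the metric coefficients in normal coordinates on a ball of definite size.

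\medskip
\noindent{\bf (A4)} \emph{Interior estimates} \cite[Chapters IV and VII]{L}. Let $w>0$ solve a uniformly parabolic equation $\partial_\tau w=a^{il}\partial_i\partial_lw+b^i\partial_iw+qw$ on $B_{4\theta}\times[1/4,3]\subset\mathbb R^n\times\mathbb R$, whose coefficients are bounded together with all their derivatives. The classical Harnack inequality bounds $w$ on $B_{2\theta}\times[1/2,3/2]$ by a constant times $w(0,2)$. The Schauder estimates then bound each derivative of $w$ on $\overline B_\theta\times\{1\}$ by a constant times $w(0,2)$. The constants depend only on $n$, $\theta$, the order of the derivative, the ellipticity, and the bounds on the coefficients.

\medskip
\noindent{\bf (A5)} \emph{Cut-off functions.} Given $a<b<0$, there are smooth compactly supported functions $\chi_i:\M\to[0,1]$ such that $\chi_i\to1$ pointwise and $\Delta_{g(t)}\chi_i\to0$ uniformly on $\M\times[a,b]$. Indeed, by \cite{T} the manifold $(\M,g(a))$ carries a smooth proper function $\psi\ge0$ with bounded gradient and Hessian. These remain bounded for $t\in[a,b]$, because $Ric$ and $\nabla Ric$ are bounded. Take $\chi_i=\chi(\psi/i)$, where $\chi:\mathbb R\to[0,1]$ is smooth, compactly supported and equal to $1$ near $0$.

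\medskip
\noindent{\bf (A6)} \emph{Compactness} \cite{H}. Consider a sequence of complete pointed $n$-dimensional Ricci flows on $(-\infty,0)$. Suppose that their curvatures are uniformly bounded on each compact time interval, and that their injectivity radii at the base points at time $-1$ have a positive lower bound. Then a subsequence converges in the pointed $C^\infty_{loc}$ topology to a complete Ricci flow on $(-\infty,0)$.

\begin{thebibliography}{99}

\bibitem{B} R. H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem{BD} R. Buzano and G. Di Matteo, \emph{A local singularity analysis for the Ricci flow and its applications to Ricci flows with bounded scalar curvature -- Part II}, arXiv:2606.12379.

\bibitem{CZ} X. Cao and Q. S. Zhang, \emph{The conjugate heat equation and ancient solutions of the Ricci flow}, Adv. Math. 228 (2011), 2891--2919.

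\bibitem{CTY} A. Chau, L.-F. Tam and C. Yu, \emph{Pseudolocality for the Ricci flow and applications}, Canad. J. Math. 63 (2011), 55--85.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{C} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem{ChZ} L. Cheng and Y. Zhang, \emph{On the noncollapsedness of positively curved Type I ancient Ricci flows}, arXiv:2102.03508.

\bibitem{RF3} B. Chow et al., \emph{The Ricci flow: techniques and applications. Part III}, Math. Surveys Monogr. 163, Amer. Math. Soc., 2010.

\bibitem{EMT} J. Enders, R. M\"uller and P. M. Topping, \emph{On Type-I singularities in Ricci flow}, Comm. Anal. Geom. 19 (2011), 905--922.

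\bibitem{GK} Y. Giga and R. V. Kohn, \emph{Nondegeneracy of blowup for semilinear heat equations}, Comm. Pure Appl. Math. 42 (1989), 845--884.

\bibitem{Gl} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier 13 (1963), 203--210.

\bibitem{Gu} C. M. Guenther, \emph{The fundamental solution on manifolds with time-dependent metrics}, J. Geom. Anal. 12 (2002), 425--436.

\bibitem{H} R. S. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

\bibitem{LT} M.-C. Lee and L.-F. Tam, \emph{Some local maximum principles along Ricci flows}, Canad. J. Math. 74 (2022), 329--348.

\bibitem{L} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{MM} C. Mantegazza and R. M\"uller, \emph{Perelman's entropy functional at Type I singularities of the Ricci flow}, J. Reine Angew. Math. 703 (2015), 173--199.

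\bibitem{N} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. 645 (2010), 125--153.

\bibitem{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{S} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem{T} L.-F. Tam, \emph{Exhaustion functions on complete manifolds}, in Recent advances in geometric analysis, Adv. Lect. Math. 11, Int. Press, 2010, 211--215.

\bibitem{X} G. Xu, \emph{An equation linking $\mathcal W$-entropy with reduced volume}, arXiv:1211.6354.

\end{thebibliography}

\end{document}
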